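\documentclass[letterpaper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\mathchardef\mhyphen="2D
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\CCC}{\mathsf{C}}
\newcommand{\PPP}{\mathsf{P}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\gr}{\operatorname{gr}\mhyphen}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ve}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
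\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{A short computation of the Picard group of the graded module category of a generalized Weyl algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A(f)$ be the generalized Weyl algebra over $\kk[z]$ defined by a polynomial $f$, with its natural $\ZZ$-grading. Won proved that for quadratic $f$ the Picard group of $\gr A(f)$ is a semidirect product $\ZZ_\fin \rtimes D_\infty$. We give a short proof. The rank one graded projective modules are indexed by rational functions with restricted orders of vanishing, and autoequivalences correspond to isometries of this index set. The argument identifies the action of $D_\infty$, and it also computes the Picard group when $f$ has arbitrary degree.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\kk$ of characteristic zero, and functors are understood to be $\kk$-linear. For a set $S$, let $S_\fin$ be the group of finite subsets of $S$ under symmetric difference $\oplus$.

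The Picard group of a category consists of the isomorphism classes of its autoequivalences. Sierra found this group for the category $\gr A_1$ of finitely generated graded right modules over the first Weyl algebra. It is built from the infinite dihedral group $D_\infty$ and one involution for each integer.

\begin{theorem}[Sierra {\cite[Corollary 5.11]{sierra}}]\label{sierrathm}
$\Pic(\gr A_1) \cong \ZZ_\fin \rtimes D_\infty$, where $D_\infty$ acts as the isometry group of $\ZZ$.
\end{theorem}

Let $\sigma$ be the automorphism $z \mapsto z+1$ of $\kk[z]$ and let $f \in \kk[z]$ be nonconstant. The generalized Weyl algebra $A(f)$ of Bavula \cite{bav} is generated by $z$, $x$, $y$, of degrees $0$, $1$, $-1$, subject to
\[ xz = \sigma(z)x, \qquad yz = \sigma^{-1}(z)y, \qquad xy = f, \qquad yx = \sigma^{-1}(f). \]
Thus $A_1 = A(z)$. Won \cite[Theorem 1.2]{won} extended Sierra's result to quadratic $f$. Our purpose is to give a short proof of that theorem, in the following explicit form.

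\begin{theorem}[Theorem~\ref{picthm}]\label{mainthm}
Let $f$ be quadratic, let $S \subseteq \kk$ be the set of integer translates of its roots, and let $G$ be the group of affine bijections of $\kk$ which map $S$ onto itself. Then
\[ \Pic(\gr A(f)) \cong S_\fin \rtimes G \cong \ZZ_\fin \rtimes D_\infty. \]
\end{theorem}

The proof in \cite{won}, the only earlier one we know, distinguishes multiple, congruent and non-congruent roots. In each case it classifies the simple modules, computes their extensions, and constructs involutions from kernels of maps onto certain finite length modules. It also relies on results on projective dimension and on automorphisms of $\ZZ$-algebras.

Here we use only projective modules. To each $p \in \kk$ we attach a finite set $V_p \subseteq \ZZ$. The rank one projectives are indexed by the monic rational functions $s$ whose order at each $p$ lies in $V_p$, and the morphisms from $s$ to $t$ form the ideal $\kk[z] \cap (t/s)\kk[z]$. It follows that an autoequivalence amounts to an affine map $g$ of $\kk$ and isometries $V_p \to V_{gp}$, almost all of which fix $0$. Up to this point $f$ is arbitrary. For $f = z(z+\alpha)$ and $p \in S$, the set $V_p$ is a translate of
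\[ \{0,2\} \quad (\alpha = 0), \qquad \{0,1,2\} \quad (\alpha \in \ZZ \setminus \{0\}), \qquad \{0,1\} \quad (\alpha \notin \ZZ). \]
Each of these sets has exactly one reflection, and these reflections generate $S_\fin$. The only outside result needed is the general Morita theorem for a set of projective generators.

The same argument gives $\Pic(\gr A(f))$ in every degree (Theorem~\ref{general}), a problem raised in the introduction of \cite{won}. It also shows that the action of $D_\infty$ in Theorem~\ref{mainthm} depends on $f$. The abstract of \cite{won} asserts that the group is always isomorphic to $\Pic(\gr A_1)$. This needs a correction: it holds exactly when $2\alpha \in \ZZ$ (Corollary~\ref{compare}). The statement of \cite[Theorem 1.2]{won}, which leaves the action unspecified, is not affected.

Several ideas below come from earlier work. Studying rank one projectives inside the graded quotient ring, and recovering an affine map from the action of a functor on $\kk[z]$, go back to \cite{sierra}. The reduction to functors on rank one projectives is from \cite[\S 4]{won}, and our function $s$ replaces the structure constants of \cite[\S 3]{won}. Smith \cite{smith} reproved Theorem~\ref{sierrathm} by passing to a commutative graded ring. Shipman \cite{shipman} classified the algebras $A(f)$ up to equivalences commuting with the shift, using the action of $\kk[z]$ on the category. Ferraro, Gaddis and Won \cite{fgw} constructed involutions in any degree when no two distinct roots differ by an integer. Finally, our use of orders of vanishing is modelled on the description of tiled orders and their normalizers by exponent matrices (see \cite{babei}), and on the local study of Picard groups of orders \cite{frohlich}. No result of these papers is used in the proofs.

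Section~\ref{sec:bg} fixes notation and writes $A(f)$ as an intersection of two skew Laurent rings. Section~\ref{sec:proj} describes the rank one projectives, section~\ref{sec:func} reduces the problem to them, and section~\ref{sec:pic} computes the Picard group.

\section{Preliminaries}\label{sec:bg}

\subsection{Graded modules and rational functions}
Morphisms of graded modules have degree zero, and ``almost all'' means all but finitely many. Put $R = \kk[z]$ and $K = \kk(z)$. For $p \in \kk$, let $\nu_p$ denote the order of vanishing at $p$ of a rational function or a fractional ideal. A rational function is \emph{monic} if it is a quotient of monic polynomials. The map $s \mapsto (\nu_p(s))_p$ identifies the monic rational functions with the finitely supported elements of $\prod_p \ZZ$.

For $s,t \in K^\times$, define
\[ H(s,t) = R \cap (t/s)R = \{ h \in R \mid hs \in tR \}. \]
Then
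\begin{equation}\label{orders}
\nu_p\big(H(s,t)\big) = \max\big(0, \nu_p(t) - \nu_p(s)\big), \qquad
\nu_p\big(H(t,s)H(s,t)\big) = |\nu_p(s) - \nu_p(t)|.
\end{equation}

We recall Freyd's form of the Morita theorem.

\begin{theorem}[{see \cite[Theorem 3.1]{mitchell}}]\label{morita}
Let $\CCC$ be an abelian category with coproducts. Let $\PPP$ be a small full subcategory whose objects are projective, generate $\CCC$, and are such that each $\Hom(P,-)$ preserves coproducts. Then $M \mapsto \Hom(-,M)|_\PPP$ is an equivalence from $\CCC$ to the category of additive contravariant functors from $\PPP$ to abelian groups.
\end{theorem}

\subsection{Generalized Weyl algebras}
Fix a nonconstant $f \in R$ and write $A = A(f)$. After rescaling $y$ we may assume that $f$ is monic. Let
\[ Q = \bigoplus_{n \in \ZZ} Kx^n, \qquad xr = \sigma(r)x \quad (r \in K), \]
be the skew Laurent ring. The elements $z$, $x$, $x^{-1}f$ of $Q$ satisfy the relations of $A$. These relations show that $A_n = Rx^n$ and $A_{-n} = Ry^n$ for $n \geq 0$, so the resulting graded map $A \to Q$ is injective. We regard $A$ as a subring of $Q$, in which $y = x^{-1}f$ is invertible.

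For $n \in \ZZ$, put $u_n = x^n y^n$. These are monic rational functions, since
\begin{equation}\label{un}
u_0 = 1, \qquad u_{n+1} = \sigma^n(f)\,u_n.
\end{equation}
Consider the subrings $B_+ = \bigoplus_{n \in \ZZ} Rx^n$ and $B_- = \bigoplus_{n \in \ZZ} Ry^n$ of $Q$. We have $x^n = u_n y^{-n}$, where $u_n \in R$ for $n \geq 0$ and $u_n^{-1} \in R$ for $n \leq 0$. Comparing graded components gives
\[ A = B_+ \cap B_-. \]

\section{The graded module category $\gr A$}\label{sec:proj}

\subsection{The modules $P_s$ and their morphisms}
For $s \in K^\times$, define a graded right $A$-submodule of $Q$ by
\[ P_s = B_+ \cap sB_- = \bigoplus_{n \in \ZZ} H(u_n, s)\,x^n. \]
Clearly $H(s,t)P_s \subseteq P_t$ for all $s,t \in K^\times$. Also $x^nA = B_+ \cap u_nB_- = P_{u_n}$, so $P_{u_n}$ is free on one generator of degree $n$.

\begin{definition}
For $p \in \kk$, let $V_p = \{\nu_p(u_n) \mid n \in \ZZ\}$. Let $\Sigma$ be the set of monic rational functions $s$ with $\nu_p(s) \in V_p$ for every $p$.
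\end{definition}

Thus $\Sigma$ contains every $u_n$, and may be viewed as the set of finitely supported elements of $\prod_p V_p$. By \eqref{orders}, a monic rational function $s$ satisfies
\begin{equation}\label{criterion}
s \in \Sigma \iff \sum_{n \in \ZZ} H(u_n,s)H(s,u_n) = R,
\end{equation}
because the ideal on the right has order $\min_n |\nu_p(s) - \nu_p(u_n)|$ at $p$.

\begin{lemma}\label{homs}
If $I$ is a nonzero graded submodule of $Q$, then every morphism $I \to Q$ is left multiplication by an element of $K$. For $s,t \in \Sigma$ we have $\Hom(P_s,P_t) = H(s,t)$.
\end{lemma}

\begin{proof}
Let $\theta\colon I \to Q$ be a morphism. On the $R$-submodule $I_0$ of $K$, it is multiplication by some $h \in K$. For $m \in I_n$ and $0 \neq a \in A_{-n}$ we get $\theta(m)a = \theta(ma) = hma$, so $\theta(m) = hm$.

Now suppose that $hP_s \subseteq P_t$. Given $p$, choose $n$ with $\nu_p(u_n) = \nu_p(s)$. In degree $n$ we have $hH(u_n,s) \subseteq H(u_n,t)$, so $\nu_p(h) \geq \max(0, \nu_p(t) - \nu_p(s))$ by \eqref{orders}. Hence $h \in H(s,t)$.
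\end{proof}

\subsection{Rank one projective modules}
A nonzero projective object of $\gr A$ has \emph{rank one} if it embeds in $Q$.

\begin{proposition}\label{projectives}
The modules $P_s$, for $s \in \Sigma$, represent the isomorphism classes of rank one projectives in $\gr A$, without repetition.
\end{proposition}

\begin{proof}
Let $s \in \Sigma$. By \eqref{criterion}, the identity of $P_s$ factors through a finite direct sum of free modules $P_{u_n}$, so $P_s$ is finitely generated and projective. If $P_s \cong P_t$ with $t \in \Sigma$, then $H(t,s)H(s,t) = R$, and $s = t$ by \eqref{orders}.

Conversely, let $I \subseteq Q$ be a rank one projective. It is a summand of a finite sum $\bigoplus_i P_{t_i}$, where each $t_i$ is one of the $u_n$. By Lemma~\ref{homs} there are $a_i, b_i \in K$ with
\[ a_iI \subseteq P_{t_i}, \qquad b_iP_{t_i} \subseteq I, \qquad \sum_i b_ia_i = 1. \]
Replacing $I$ by $cI$ for a suitable $c \in K^\times$, we may assume that $\sum_i b_iR = R$. Let $s$ be the monic generator of $\sum_i b_it_iR$, so that $b_i \in H(t_i,s)$. Lemma~\ref{homs} gives $a_ib_j \in H(t_j,t_i)$, that is,
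\[ a_ib_jR \subseteq R \quad\text{and}\quad a_ib_jt_jR \subseteq t_iR. \]
Summing over $j$ shows that $a_i \in H(s,t_i)$. Hence $s \in \Sigma$ by \eqref{criterion}. Moreover, the three conditions on $a_i$ and $b_i$ displayed above hold with $P_s$ in place of $I$. They force $I = \sum_i b_iP_{t_i} = P_s$.
\end{proof}

\section{Functors on the rank one projectives}\label{sec:func}

Let $\PPP$ be the full subcategory of $\gr A$ on the modules $P_s$, $s \in \Sigma$. Its morphism sets are the $H(s,t)$, and composition is multiplication in $K$. Distinct objects of $\PPP$ are not isomorphic, so every autoequivalence of $\PPP$ is an automorphism.

\begin{lemma}\label{restrict}
Restriction induces an isomorphism $\Pic(\gr A) \cong \Pic(\PPP)$.
\end{lemma}

\begin{proof}
Every projective in $\gr A$ embeds in a finite sum of modules $x^nA \subseteq Q$. So by Lemma~\ref{homs}, a nonzero projective has rank one if and only if every nonzero morphism from it to a projective is a monomorphism. Autoequivalences preserve this property, and Proposition~\ref{projectives} gives a restriction homomorphism $\Pic(\gr A) \to \Pic(\PPP)$.

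Since $\PPP$ contains every $x^nA$, Theorem~\ref{morita} identifies graded $A$-modules with contravariant additive functors on $\PPP$. The objects of $\gr A$ become the quotients of finite sums of representable functors. An automorphism $\FFF$ of $\PPP$ therefore extends to $\gr A$ by $M \mapsto M \circ \FFF^{-1}$, which proves surjectivity. If an autoequivalence $\FFF$ of $\gr A$ restricts to the trivial class, then
\[ \Hom(P,\FFF M) \cong \Hom(\FFF P, \FFF M) \cong \Hom(P,M) \]
naturally in $P \in \PPP$ and in $M$. Thus $\FFF \cong \Id$ by Theorem~\ref{morita}.
\end{proof}

\section{The Picard group of $\gr A$}\label{sec:pic}

\subsection{Autoequivalences as isometries}

\begin{definition}
An \emph{isometry} of $\Sigma$ is a pair $(g,\varphi)$, where $g$ is an affine bijection of $\kk$ and $\varphi$ is a permutation of $\Sigma$, such that
\begin{equation}\label{isometry}
|\nu_{gp}(\varphi s) - \nu_{gp}(\varphi t)| = |\nu_p(s) - \nu_p(t)| \qquad (s,t \in \Sigma,\ p \in \kk).
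\end{equation}
The isometries form a group $\Iso(\Sigma)$ under composition.
\end{definition}

By \eqref{isometry}, the rule $\nu_p(s) \mapsto \nu_{gp}(\varphi s)$ is a well-defined distance-preserving bijection $\varphi_p\colon V_p \to V_{gp}$. Like any distance-preserving map between sets of integers, it has the form
\[ \varphi_p(v) = \ve_p v + \varphi_p(0), \qquad \ve_p = \pm 1. \]
The sign $\ve_p$ is unique unless $V_p = \{0\}$, in which case we take $\ve_p = 1$. Since $\varphi_p(0) = \nu_{gp}(\varphi(1))$, we have $\varphi_p(0) = 0$ for almost all $p$. Conversely, an affine bijection $g$ and distance-preserving bijections $\varphi_p\colon V_p \to V_{gp}$, almost all fixing $0$, define an isometry coordinate by coordinate.

\begin{proposition}\label{piciso}
$\Pic(\gr A) \cong \Iso(\Sigma)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{restrict} we may work with an automorphism $\FFF$ of $\PPP$. Write $\FFF P_s = P_{\varphi s}$. The functor acts on $\End(P_s) = R$ by an automorphism $\gamma_s$. Applying $\FFF$ to $rh = hr$, for $r \in R$ and $0 \neq h \in H(s,t)$, shows that $\gamma_t = \gamma_s$. This common automorphism $\gamma$ is given by $\gamma(r) = r \circ g^{-1}$ for a unique affine bijection $g$, and $\nu_{gp}(\gamma r) = \nu_p(r)$. By functoriality,
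\[ \gamma\big(H(t,s)H(s,t)\big) = H(\varphi t,\varphi s)H(\varphi s,\varphi t). \]
Taking orders at $gp$ gives \eqref{isometry}. Isomorphic functors have the same $\varphi$, and the same $\gamma$ because $R$ is commutative. So $\FFF \mapsto (g,\varphi)$ is a homomorphism $\Pic(\PPP) \to \Iso(\Sigma)$.

Suppose that $(g,\varphi)$ is trivial. Then $\FFF$ acts on the rank one free $R$-module $H(s,t)$ by an $R$-linear bijection, hence by a scalar $\lambda_{s,t} \in \kk^\times$. Functoriality gives $\lambda_{s,t}\lambda_{1,s} = \lambda_{1,t}$, which says that the maps $\lambda_{1,s}\colon P_s \to P_s$ form an isomorphism $\Id \to \FFF$. This proves injectivity.

Now let $(g,\varphi)$ be any isometry, and put $\gamma(r) = r \circ g^{-1}$ for $r \in K$. For $s,t \in \Sigma$ and $h \in H(s,t)$, define
\[ c_s = \prod_{p\,:\,\ve_p = -1} (z-p)^{-\nu_p(s)}, \qquad \FFF P_s = P_{\varphi s}, \qquad \FFF(h) = \gamma\big(c_t h c_s^{-1}\big). \]
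The product is finite, and $\FFF$ respects identities and composition. Let $d = \nu_p(t) - \nu_p(s)$. At $gp$, the fractional ideal $\FFF(H(s,t))$ has order $\max(0,d)$ if $\ve_p = 1$, and order $\max(0,d) - d$ if $\ve_p = -1$. In both cases this equals $\max(0,\ve_p d)$, which is the order of $H(\varphi s,\varphi t)$ at $gp$. So $\FFF$ maps $H(s,t)$ bijectively onto $H(\varphi s,\varphi t)$. It is therefore an automorphism of $\PPP$, and it induces $(g,\varphi)$.
\end{proof}

\subsection{The isometry group}
Let $S$ be the set of integer translates of the roots of $f$, and let $G$ be the group of affine bijections $g$ of $\kk$ with $gS = S$.

\begin{lemma}\label{signs}
\begin{enumerate}
\item The gaps between consecutive elements of $V_p$ are, in order, the multiplicities of the roots of $f$ in the sequence $(p+n)_{n \in \ZZ}$. In particular, $V_p \neq \{0\}$ if and only if $p \in S$.
\item The translations in $G$ form an infinite cyclic group, and every $g \in G$ has slope $\pm 1$.
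\item Let $g \in G$ have slope $\ve$, and let $\varphi_p\colon V_p \to V_{gp}$ be distance-preserving bijections with signs $\ve_p$. Then $\varphi_p(0) = 0$ for almost all $p$ if and only if $\ve_p = \ve$ for almost all $p \in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{un}, $\nu_p(u_{n+1}) - \nu_p(u_n) = \nu_{p+n}(f)$.

(2) Let $L = \{b \in \kk \mid S + b = S\}$. The group $L/\ZZ$ acts freely on the nonempty finite set $S/\ZZ$, so $L = \frac{1}{N}\ZZ$ for some $N \geq 1$. If $g \in G$ has slope $\ve$, then conjugating by $g$ gives $\ve L = L$. Hence $\ve = \pm 1$.

(3) Fix $q \in S$. The formula in (1), together with $u_0 = 1$, shows that
\[ \max V_{q+m} = 0 = \min V_{q-m} \qquad (m \gg 0). \]
The same holds for $gq$, and $g(q \pm m) = gq \pm \ve m$. Since $S/\ZZ$ is finite, for almost all $p \in S$ the point $0$ is an endpoint of both $V_p$ and $V_{gp}$. It lies at the same end of the two sets if $\ve = 1$, and at opposite ends if $\ve = -1$. For such $p$ we have $\varphi_p(0) = 0$ exactly when $\ve_p = \ve$. For $p \notin S$, the equality $\varphi_p(0) = 0$ is automatic.
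\end{proof}

\begin{theorem}\label{picthm}
If $f$ is quadratic, then $\Pic(\gr A(f)) \cong S_\fin \rtimes G \cong \ZZ_\fin \rtimes D_\infty$.
\end{theorem}

\begin{proof}
After translating $z$, write $f = z(z+\alpha)$. By Lemma~\ref{signs}(1), the sets $V_p$ for $p \in S$ are all translates of a single set: $\{0,2\}$ if $\alpha = 0$, $\{0,1,2\}$ if $\alpha \in \ZZ \setminus \{0\}$, and $\{0,1\}$ if $\alpha \notin \ZZ$. So for $p,q \in S$ there is exactly one distance-preserving bijection $V_p \to V_q$ of each sign.

An isometry $(g,\varphi)$ has $|V_{gp}| = |V_p|$ for all $p$, so $g \in G$. By Lemma~\ref{signs}(3), an isometry is thus the same as an element $g \in G$ with an arbitrary choice of signs $(\ve_p)_{p \in S}$, almost all equal to the slope $\ve$ of $g$. Record the signs by the finite set
\[ J = \{ gp \mid p \in S,\ \ve_p \neq \ve \}. \]
Signs and slopes both multiply under composition, so $(J,g)(J',g') = (J \oplus gJ', gg')$. Therefore $\Iso(\Sigma) \cong S_\fin \rtimes G$, and Proposition~\ref{piciso} gives the first isomorphism.

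The group $G$ contains the reflection $p \mapsto -\alpha - p$, so $G \cong D_\infty$ by Lemma~\ref{signs}(2). Finally, $S$ is countably infinite, so $S_\fin \cong \ZZ_\fin$.
\end{proof}

\begin{remark}\label{weyl}
The element $(\{p\},1)$ reflects $V_p$ and acts on $H(s,t)$ by $h \mapsto (z-p)^{\nu_p(s) - \nu_p(t)}h$. These elements play the role of the involutions of \cite{sierra,won}. The proof above also applies to $f = z$, where $S = \ZZ$ and each $V_p$ with $p \in S$ is a translate of $\{0,1\}$. This recovers Theorem~\ref{sierrathm}.
\end{remark}

\subsection{Two consequences}
Nothing in this subsection is needed for Theorem~\ref{picthm}. We first compare the groups just found with Sierra's.

\begin{corollary}\label{compare}
Let $f = z(z+\alpha)$. Then $\Pic(\gr A(f)) \cong \Pic(\gr A_1)$ if and only if $2\alpha \in \ZZ$.
\end{corollary}

\begin{proof}
If $2\alpha \in \ZZ$, then $S$ is $\ZZ$ or $\frac12\ZZ$, and rescaling identifies $(S,G)$ with the corresponding pair for $A_1$.

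In general, let $L \subseteq G$ be the group of translations. An element $(J,g)$ has infinite order exactly when $g$ is a nontrivial translation, so the elements of infinite order generate $S_\fin \rtimes L$. The abelianization of this subgroup is $\ZZ \times (\ZZ/2\ZZ)^r$, where $r$ is the number of $L$-orbits in $S$. Hence $r$ is an invariant of the abstract group $S_\fin \rtimes G$. For $A_1$ we have $r = 1$. If $2\alpha \notin \ZZ$, then no translation exchanges $\ZZ$ and $\ZZ - \alpha$, so $r = 2$.
\end{proof}

Now let $f$ have any positive degree. For $p \in \kk$, let $w(p)$ be the word which lists the multiplicities of the roots of $f$ in the sequence $(p+n)_{n \in \ZZ}$. Let $T \subseteq S$ be the set of $p \in S$ for which $w(p)$ is a palindrome. Let $G' \subseteq G$ be the subgroup consisting of the translations $g$ with $w(gp) = w(p)$ for all $p$, and the reflections $g$ for which $w(gp)$ is the reverse of $w(p)$ for all $p$. Then $G'$ preserves $T$. It contains the integer translations, so it is isomorphic to $\ZZ$ or $D_\infty$ by Lemma~\ref{signs}(2).

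\begin{theorem}\label{general}
For every nonconstant $f$, $\Pic(\gr A(f)) \cong T_\fin \rtimes G'$.
\end{theorem}

\begin{proof}
Let $p,q \in S$. By Lemma~\ref{signs}(1), a distance-preserving bijection $V_p \to V_q$ of sign $1$ exists exactly when $w(q) = w(p)$. One of sign $-1$ exists exactly when $w(q)$ is the reverse of $w(p)$. Each is unique when it exists.

If $(g,\varphi)$ is an isometry, then $g \in G$, and by Lemma~\ref{signs}(3) every coset of $\ZZ$ in $S$ contains a point $p$ at which $\ve_p$ equals the slope $\ve$ of $g$. The words $w(p)$ and $w(gp)$ depend only on this coset, so $g \in G'$. Conversely, for $g \in G'$ the sign $\ve$ is available at every $p \in S$, and the sign $-\ve$ is available exactly when $p \in T$. The set $J$ in the proof of Theorem~\ref{picthm} thus ranges over $T_\fin$, with the same composition law.
\end{proof}

For example, $f = z^2(z+1)$ has $w(p) = (1,2)$ for all $p \in S = \ZZ$, so $\Pic(\gr A(f)) \cong \ZZ$.

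\end{document}
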